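\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\IAM}{\mathrm{IAM}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\lf}{\mathsf{f}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\up}{\mathit{up}}
\newcommand{\parent}{\mathit{par}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\sym}{\mathit{sym}}
\newcommand{\size}{\mathit{size}}
\newcommand{\width}{\mathit{width}}
\newcommand{\bits}{\mathit{bits}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}

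\title{On the space of interaction paths and alternating time in the $\lambda$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The interaction abstract machine (IAM) evaluates a $\lambda$-term by moving a token over it. The size of this token was conjectured to be a reasonable measure of space. Accattoli, Dal Lago and Vanoni showed that the usual encoding of Turing machines cannot prove the conjecture, which left the other encodings open. We show that the token measures parallel time. If $\IAM(s)$ is the class of languages decided with tokens of $O(s)$ entries, then $\ATIME(s)\subseteq\IAM(s)\subseteq\ATIME(s\log s)$ for constructible $s\geq\log n$. The upper bound holds for all programs, and for a class of input encodings which contains the usual ones. It follows that the IAM simulates Turing machines with a quadratic overhead in space, and that the exponent $2$ can be lowered if and only if it can be lowered in the simulation of space by alternating time. When the pointers of the token are charged their usual logarithmic cost, the conjecture is false for all these encodings, unconditionally.
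\end{abstract}

\section{Introduction}

\paragraph{Reasonable space} A measure of space for a model of computation is \emph{reasonable} if this model and Turing machines simulate each other with a constant factor overhead in space~\cite{slot}. Such measures are hard to find for the $\lambda$-calculus. The size of intermediate terms can be used for weak call-by-value evaluation~\cite{forster}, but it cannot account for sublinear space. Logarithmic space was reached in 2022, with a variant of Krivine's machine which manages its memory carefully~\cite{adv22}.

\paragraph{Geometry of interaction} An older candidate comes from geometry of interaction~\cite{girard}. The \emph{interaction abstract machine} (IAM)~\cite{mackie,dr,adv20} never rewrites the term and keeps no environment. A token travels over the term, and retraces its own path whenever it needs an argument. Machines of this kind were used to program in logarithmic space~\cite{schopp,dls,mazza}, and it was conjectured that the size of the token is a reasonable measure of space for the pure $\lambda$-calculus.

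\paragraph{The state of the conjecture} Accattoli, Dal Lago and Vanoni studied this conjecture in~\cite{adv21}. They showed that the usual encoding of Turing machines cannot establish it: the token grows with every recursive call, hence with the \emph{time} of the simulated machine. This excludes one way of programming. To our knowledge, no obstruction was known for arbitrary programs, and no simulation was known even with a polynomial overhead in space.

\paragraph{Two ways of counting} Most entries of the token are pointers into the term $t$. One can charge $\log_2|t|$ bits for each pointer, which is the cost of an ordinary address. One can also charge a single unit. The second convention is more favourable to the conjecture, and it can be implemented with relative addresses. We consider both, and we write $\IAM(s)$ for the class of languages decided in $O(s)$ units (Definition~\ref{def_class}).

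\paragraph{Contributions} We prove that, for every constructible $s\geq\log n$,
\[
\ATIME(s)\ \subseteq\ \IAM(s)\ \subseteq\ \ATIME(s\log s)\cap\DSPACE(s).
\]
The first inclusion uses a fixed program applied to an encoding of the input. The second holds for every program and every \emph{plain} encoding (Definition~\ref{def_plain}). The Church and Scott encodings of words and trees are plain. There are three consequences.
\begin{itemize}
\item The token is a \emph{polynomially} invariant measure of space: $\DSPACE(s)\subseteq\IAM(s^2)$.
\item With pointers counted in bits, the conjecture is false for plain encodings. This needs no complexity assumption.
\item With unit cost pointers, the best exponent for simulating space on the IAM \emph{equals} the best exponent for simulating space by alternating time. In particular, the conjecture would give formulae of size $n^{O(\log\log n)}$ for every logspace language.
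\end{itemize}
We do not refute the unit cost version unconditionally. By our first inclusion, such a refutation would separate $\ATIME(s)$ from $\DSPACE(s)$.

\paragraph{Related works} Our method is related to context semantics. Dal Lago used its paths to bound cut-elimination~\cite{dallago}. Perrinel~\cite{perrinel} then obtained bounds from conditions on the paths themselves, independently of any particular type system. His main tool is bideterminism: he follows a path backwards, along its \emph{antipath}, to show that a small part of a context determines where the path came from. Our paths are also bideterministic, and we borrow his term. Following antipaths, we identify the token with a set of past steps, and we show that this set suffices to recompute the next step. We use none of the theorems of~\cite{perrinel}.

That the IAM simulates Krivine's machine by retracing paths (Lemma~\ref{lemma_antipath}) is known~\cite{dr,adv21a}. Our presentation of Krivine's machine by pointers into its history is in the style of~\cite{dhr}. Machines which bound the amount of backtracking were recently studied, for their running time, in~\cite{catozi}. The logspace languages of~\cite{schopp,dls,mazza} do not conflict with our upper bound. They have linear arguments or primitive operations on tokens, whereas the IAM on pure terms records every argument it enters.

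On the complexity side, the reversible pebble game is due to Bennett~\cite{bennett} and its lower bound on lines to Li and Vit\'anyi~\cite{li}. Dymond and Tompa~\cite{dt} introduced a two-player pebble game to obtain alternating algorithms, and Chan~\cite{chan} proved that the two games have the same cost on every acyclic graph. The strategy in Lemma~\ref{lemma_prover} is an adaptation of Chan's result. That result does not give our bound by itself. Here the graph has exponential size, it depends on the input, and the verifier does not know it. Naming each vertex from scratch would cost $s^2$ bits in total, which is no better than the general simulation of space.

\paragraph{Outline} The rest of this introduction gives the intuitions. Section~\ref{sec_iam} defines the machine. Section~\ref{sec_paths} describes its paths as a pebbling. Sections~\ref{sec_upper} and~\ref{sec_lower} prove the upper and the lower bound. Section~\ref{sec_applications} applies them to the conjecture.

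\subsection{The roots of space consumption}

When the token leaves a variable to enter the corresponding argument, it must be able to come back. So it records the variable, together with the records it made since it entered the scope of this variable. In a sequence of tail calls, these records pile up.

Records can also disappear. Consider $B\,u\,v$, where the evaluation of $B$ is long and ends on $\True=\lambda x.\lambda y.x$. To find the argument bound to $x$, the token goes backwards through the whole evaluation of $B$. It erases what it had recorded there, and enters $u$ with a single new entry. A finished test thus costs constant space, however long it was. This is how the IAM can evaluate a tree of tests in space proportional to its depth. We will show that it can do little more.

\subsection{Pebbles, intuitively}

The IAM is reversible, but this alone is no obstacle: reversible Turing machines need no more space than ordinary ones~\cite{lmt}. The obstacle is the way in which it is reversible. Each entry of the token stands for one step of Krivine's machine, and it is erased only by recomputing this step. So the entries behave like pebbles, which can be put on a step or removed from it only when the steps it depends on are pebbled.

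An alternating machine can check such a computation without running it. One player states the pebble which stays longest. The other player either disputes it or accepts it. In both cases the players can restrict their attention to a period during which this pebble does not move, so one pebble fewer remains available.

\section{The interaction abstract machine}
\label{sec_iam}

\paragraph{Positions} We fix a closed $\lambda$-term $t$. Its \emph{positions} are words over $\{\lf,\la,\lb\}$, where $\lf$ leads to the function of an application, $\la$ to its argument and $\lb$ to the body of an abstraction. The \emph{level} of a word is its number of letters $\la$. We set $\True=\lambda x.\lambda y.x$ and $\False=\lambda x.\lambda y.y$. The \emph{symbol} at position $p$ is:
\begin{itemize}
\item $@$ if the subterm at $p$ is an application;
\item $\lambda^+$ if it is $\True$, and $\lambda^-$ if it is any other abstraction;
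\item the integer $|r|$ if $p=q\lb r$ is a variable bound by the abstraction at $q$.
\end{itemize}

\paragraph{Contexts} A \emph{logged position} is a pair $\ell=(r,L)$ of a word over $\{\lf,\la,\lb\}$ and a log. A \emph{log} is a list of logged positions. A \emph{tape} is a list of logged positions and symbols $\bullet$. Lists are written with their head on the left. A \emph{context} is a tuple $C=(p,L,T,d)$ of a position, a log, a tape and a direction $d\in\{\downarrow,\uparrow\}$. The pair $(L,T)$ is the token. The dual $C^\perp$ is $C$ with the opposite direction.

\paragraph{Transitions} The relation $\rightsquigarrow$ is given by four rules,
\[
\begin{array}{rcll}
(p,L,T,\downarrow)&\rightsquigarrow&(p\lf,L,\bullet T,\downarrow)&\text{if $p$ is an application,}\\
(p,L,\bullet T,\downarrow)&\rightsquigarrow&(p\lb,L,T,\downarrow)&\text{if $p$ is an abstraction,}\\
(q\lb r,L'L,T,\downarrow)&\rightsquigarrow&(q,L,(r,L')T,\uparrow)&\text{if $q\lb r$ is bound at $q$ and $|L'|$ is the level of $r$,}\\
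(p\lf,L,\ell T,\uparrow)&\rightsquigarrow&(p\la,\ell L,T,\downarrow),
\end{array}
\]
and by their duals: if $C\rightsquigarrow D$ is one of these, then $D^\perp\rightsquigarrow C^\perp$. These are the eight transitions of~\cite{adv20}, where a variable occurrence is represented by the path $r$ from the body of its binder. The relation is deterministic, and every path from $C$ to $D$ has an \emph{antipath} from $D^\perp$ to $C^\perp$.

The \emph{run} of $t$ starts from $(\varepsilon,\varepsilon,\varepsilon,\downarrow)$. It \emph{halts} when it reaches an abstraction with direction $\downarrow$ and an empty tape. It \emph{accepts} if the symbol there is $\lambda^+$.

\paragraph{Measures} Let $k(C)$ be the number of logged positions in $C$, nested ones included, and let $b(C)$ be the number of symbols $\bullet$. Let $\|(r,L)\|=1+|r|+\|L\|$, where the norm of a list is the sum of the norms of its logged positions. For $C=(p,L,T,d)$ we set
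\[
\size(C)=k(C)+b(C),\qquad
\bits(C)=k(C)\lceil\log_2|t|\rceil+b(C),\qquad
\width(C)=|p|+\|L\|+\|T\|.
\]
We write $k(t)$, $\size(t)$, $\bits(t)$ and $\width(t)$ for the maxima over the run. The width is the length of a context written with relative paths.

\paragraph{Alternating machines} Alternating Turing machines have several tapes and random access to their input. $\ATIME(s)$ is the class of languages decided with $O(s(n))$ steps on every branch. A function $s$ is \emph{constructible} if $s(n)\geq\log_2n$ and $s(n)$ is computable from $n$, in binary, in time $O(s(n))$. We use the inclusions $\ATIME(s)\subseteq\DSPACE(s)$ and $\NSPACE(s)\subseteq\ATIME(s^2)$~\cite{cks}.

\paragraph{Encodings} Some condition on the encoding of inputs is necessary, since an arbitrary encoding could already contain the answer.

\begin{definition}[Plain family]\label{def_plain}
A family $(t_w)_{w\in\{0,1\}^*}$ of closed terms is \emph{plain} if:
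\begin{enumerate}
\item there is a constant $c$ such that no position of any $t_w$ has more than $c$ consecutive letters in $\{\lf,\lb\}$;
\item one can decide in alternating time $O(|p|+\log|w|)$ whether $p$ is a position of $t_w$ carrying a given symbol.
\end{enumerate}
\end{definition}

The first condition says that the terms $t_w$ may grow in depth, but not in arity. If $P$ is any closed term and $\enc w$ is the Church or the Scott encoding of $w$, as a word or as a complete binary tree, then $(P\enc w)_w$ is plain. The definition also allows the program to depend on the input.

\begin{definition}\label{def_class}
A plain family \emph{decides} a language $A$ if every run halts, and the run of $t_w$ accepts exactly when $w\in A$. The class $\IAM(s)$ consists of the languages decided by a plain family with $\size(t_w)=O(s(|w|))$.
\end{definition}

\section{Paths and antipaths}
\label{sec_paths}

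\subsection{The history of a term}

We compare the run with the run of Krivine's machine, which we call the \emph{history} of $t$. It is a sequence of \emph{instants} $0,1,2,\dots$. Each instant $i$ has a position $p_i$, a stack $S_i$ of earlier instants and a log $\Lambda_i$. For $i\geq1$ it also has an earlier instant $\up(i)$, such that $p_i$ is $p_{\up(i)}$ followed by one letter. Initially $p_0$, $S_0$ and $\Lambda_0$ are empty. \emph{Step $i$} leads from instant $i$ to instant $i+1$, and is of one of the following kinds.
\begin{description}
\item[Push.] If $p_i$ is an application, then $p_{i+1}=p_i\lf$, $S_{i+1}=i\,S_i$, $\Lambda_{i+1}=\Lambda_i$ and $\up(i+1)=i$.
\item[Pop.] If $p_i$ is an abstraction and $S_i=j\,S$, then $p_{i+1}=p_i\lb$, $S_{i+1}=S$, $\Lambda_{i+1}=\Lambda_i$ and $\up(i+1)=i$. We say that step $i$ pops the push $j$.
\item[Jump.] If $p_i=q\lb r$ is a variable bound at $q$, let $\rho=\up^{|r|}(i)$. Then $p_\rho=q\lb$, so step $\rho-1$ pops some push $\pi$. The log gains one entry for each letter $\la$ of the position, so $\Lambda_i=L'\Lambda_\rho$ where $|L'|$ is the level of $r$. We set $\ell_i=(r,L')$ and
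\[p_{i+1}=p_\pi\la,\qquad S_{i+1}=S_i,\qquad \Lambda_{i+1}=\ell_i\Lambda_\pi,\qquad\up(i+1)=\pi.\]
We write $\pi(i)$ and $\rho(i)$ for $\pi$ and $\rho$. Notice that $\pi+2\leq\rho\leq i$.
\item[Stop.] If $p_i$ is an abstraction and $S_i$ is empty, the history ends. We then write $N=i$, and we count $N$ as a last step.
\end{description}
The pushes in $S_i$ are said to be \emph{pending} at $i$. A push $\pi$ represents the closure of the argument at $p_\pi\la$, and the iterates of $\up$ represent the environment. Apart from the logs, this is therefore ordinary call-by-name evaluation to weak head normal form.

\begin{lemma}[Antipath lemma]\label{lemma_antipath}
Let $C_i(T)=(p_i,\Lambda_i,T,\downarrow)$. For every tape $T$ and every step $i$ other than the stop, there is a nonempty path $\Gamma_i$ from $C_i(T)$ to $C_{i+1}(\bullet T)$ for a push, from $C_i(\bullet T)$ to $C_{i+1}(T)$ for a pop, and from $C_i(T)$ to $C_{i+1}(T)$ for a jump.
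\end{lemma}
\begin{proof}
We use induction on $i$. Pushes and pops are single transitions. For a jump, the third rule leads to $C_{\rho-1}(\ell_iT)^\perp$. The steps $\pi+1,\dots,\rho-2$ start and end with the stack $S_{\pi+1}$, and pop no element of it. So $\Gamma_{\pi+1}\cdots\Gamma_{\rho-2}$ is a path from $C_{\pi+1}(\ell_iT)$ to $C_{\rho-1}(\ell_iT)$. Its antipath leads to $(p_\pi\lf,\Lambda_\pi,\ell_iT,\uparrow)$, and the fourth rule then gives $C_{i+1}(T)$.
\end{proof}

The run is thus $\Gamma_0\Gamma_1\cdots$. It halts exactly when the history is finite, and then it halts at $p_N$. From now on we consider only terms whose run halts.

The proof also lists the contexts of the run. Call \emph{nest} a sequence $(i_0,\dots,i_d)$ of instants, with $d\geq0$, such that for every $a<d$ the step $i_a$ is a jump and $\pi(i_a)<i_{a+1}<\rho(i_a)$. Let $h_0=|S_{i_0}|$, and for $a\geq1$ let $h_a$ be the number of pushes in $S_{i_a}$ greater than $\pi(i_{a-1})$. Unfolding the induction shows that the contexts of the run are, up to their direction, exactly the contexts
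\begin{equation}\label{eq_nest}
C_{i_d}\bigl(\bullet^{h_d}\,\ell_{i_{d-1}}\,\bullet^{h_{d-1}}\cdots\,\ell_{i_0}\,\bullet^{h_0}\bigr)
\end{equation}
associated with the nests.

\subsection{Views}

We now describe which past steps the token remembers. A jump keeps what happened since the binder of its variable, and otherwise returns to the situation in which the argument was pushed.

\begin{definition}[View, support]\label{def_view}
The \emph{view} $W_i$ is a set of steps. We set $W_0=\varnothing$, and $W_{i+1}=W_i\cup\{i\}$ if step $i$ is a push or a pop. If it is a jump, we set
\[F_i=\{j\in W_i\mid j\geq\rho(i)\}\cup\{i\},\qquad W_{i+1}=W_{\pi(i)+1}\cup F_i.\]
The \emph{support} of a nest $(i_0,\dots,i_d)$ is $F_{i_0}\cup\dots\cup F_{i_{d-1}}\cup W_{i_d}$.
\end{definition}

Figure~\ref{fig_example} gives an example. Views do not evolve like a stack: step $1$ leaves the view because of the jump $3$, and comes back because of the jump $5$.

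\begin{figure}[ht]
\centering
\begin{tabular}{l|cccccccc}
$i$&0&1&2&3&4&5&6&7\\\hline
$p_i$&$\varepsilon$&$\lf$&$\lf\lb$&$\lf\lb\lf$&$\la$&$\la\lb$&$\lf\lb\la$&$\la$\\
kind&push&pop&push&jump&pop&jump&jump&stop\\
$W_i$&$\varnothing$&$\{0\}$&$\{0,1\}$&$\{0,1,2\}$&$\{0,2,3\}$&$\{0,2,3,4\}$&$\{0,1,2,5\}$&$\{0,2,5,6\}$\\
$\alpha(i)$&$\varepsilon$&0&1&10&100&11&110&1100
\end{tabular}
\caption{The history of $(\lambda x.x\,x)(\lambda y.y)$. The addresses $\alpha(i)$ are defined in Section~\ref{sec_upper}.}
\label{fig_example}
\end{figure}

For $u\geq1$, the \emph{block} $B_u$ is $\{u-1\}$ if step $u-1$ is a push or a pop, and $\{\pi(u-1)\}\cup F_{u-1}$ if it is a jump.

\begin{lemma}\label{lemma_blocks}
\begin{enumerate}
\item For $u\geq1$, the view $W_u$ is the disjoint union of $W_{\up(u)}$ and $B_u$. The least element of $B_u$ is $\up(u)$ and its greatest element is $u-1$.
\item If $i$ is a jump and $\ell_i=(r,L')$, then $F_i$ is the disjoint union of $\{i\}$ and of the blocks of the $|r|$ instants $i,\up(i),\dots,\up^{|r|-1}(i)$. It contains $\rho(i)$, and $W_i\cup\{i\}$ is the disjoint union of $W_{\rho(i)}$ and $F_i$.
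\item If a nest has context $C$ and support $X$, then $|X|=\width(C)$ and $X$ contains exactly $k(C)$ jumps.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows by induction from the definitions, since $W_{\pi+1}=W_\pi\cup\{\pi\}$ and $F_i\subseteq[\rho,i]$. The second follows by applying the first from $i$ down to $\rho(i)$.

So $W_u$ has one block for each letter of $p_u$. A letter $\lf$ or $\lb$ contributes one step, which is not a jump, and no entry of $\Lambda_u$. A letter $\la$ contributes one push, one set $F_j$, and the entry $\ell_j$ of $\Lambda_u$. The same holds for $F_i\setminus\{i\}$, the word $r$ and the log $L'$. By induction, $|F_i|=\|\ell_i\|$ and $|W_u|=|p_u|+\|\Lambda_u\|$, and the jumps of these sets correspond one to one to the logged positions of $\ell_i$ and $\Lambda_u$. The sets forming a support lie in disjoint intervals, so~\eqref{eq_nest} gives the third item.
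\end{proof}

Supports have a closure property, which will let us name steps cheaply.

\begin{definition}[Parent]
For $u\geq1$, the \emph{parent} $\parent(u)$ is $u-1$ if step $u-1$ is a push or a jump. If step $u-1$ is a pop, $\parent(u)$ is the push that it pops. A set of steps is \emph{closed} if it contains the parents of its nonzero elements.
\end{definition}

\begin{lemma}\label{lemma_closed}
The support of a nest $(i_0,\dots,i_d)$ is closed and contains $S_{i_0},\dots,S_{i_d}$. Moreover, $\parent(u)\in W_u$ for every $u\geq1$.
\end{lemma}
\begin{proof}
Let $i$ be a jump such that $W_i\cup\{i\}$ is closed and $S_i\subseteq W_i$. We first show:
\begin{quote}
$(*)$\quad if $Y$ is closed and contains $S_{\pi+1}$, then $Y\cup F_i$ is closed and contains $S_i$.
\end{quote}
The parent of $\rho$ is $\pi\in S_{\pi+1}$. Any other $u\in F_i$ has its parent in $W_i$. If this parent is at least $\rho$, it is in $F_i$. Otherwise it is a push made before $\rho$ and popped by step $u-1\geq\rho$, so it is in $S_\rho\subseteq S_{\pi+1}$. In the same way, an element of $S_i$ is either in $F_i$ or in $S_\rho$. This proves $(*)$.

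Next we show by induction on $u$ that $W_u$ is closed, contains $S_u$ and, if $u\geq 1$, contains $\parent(u)$. The first two properties are immediate after a push or a pop. After a jump they follow from $(*)$ with $Y=W_{\pi+1}$. Finally, $\parent(u)$ is either $u-1\in W_u$ or, after a pop, an element of $S_{u-1}\subseteq W_{u-1}\subseteq W_u$.

For a nest with $d\geq1$, apply $(*)$ to $i_0$, taking for $Y$ the support of $(i_1,\dots,i_d)$. By induction on $d$, this set is closed and contains $S_{i_1}$, which contains $S_{\pi(i_0)+1}$.
\end{proof}

\begin{lemma}\label{lemma_measures}
Every context $C$ of the run satisfies $\size(C)\leq\width(C)$. If no position of $t$ has more than $c$ consecutive letters in $\{\lf,\lb\}$, it also satisfies $\width(C)\leq c+2(c+1)k(C)$.
\end{lemma}
\begin{proof}
The pushes counted by $h_0,\dots,h_d$ belong to the support, by Lemma~\ref{lemma_closed}. They are distinct: a push counted by $h_a$, for $a\geq1$, is popped before the instant $\rho(i_{a-1})$, so it is pending at none of $i_{a-1},\dots,i_0$. The support also contains $k(C)$ jumps, which gives the first inequality.

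For the second, a word of level $m$ has length at most $c+(c+1)m$. The levels of $p$ and of all the stored words $r$ add up to at most $k(C)$, because each is the length of a different log. Hence $\width(C)\leq c+(1+c)k(C)+(c+1)k(C)$.
\end{proof}

\subsection{The token as a pebbling}

We define a sequence of sets $\Pi_i$ which leads from $W_i$ to $W_{i+1}$. For a push or a pop, $\Pi_i$ is $W_i,W_{i+1}$. For a jump, $\Pi_i$ is $W_i$ followed by the \emph{reverse} of $\Pi_{\pi+1}\cdots\Pi_{\rho-1}$, with $F_i$ added to each set. In a concatenation, common endpoints are written once. The reversed part starts at $W_\rho\cup F_i=W_i\cup\{i\}$ and ends at $W_{\pi+1}\cup F_i=W_{i+1}$.

\begin{definition}
The \emph{pebbling} of $t$ is the sequence $X_0,\dots,X_M$ formed by $\Pi_0\cdots\Pi_{N-1}$ followed by $W_N\cup\{N\}$. If $N=0$, it is $\varnothing,\{0\}$.
\end{definition}

\begin{lemma}[Pebbling lemma]\label{lemma_pebbling}
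We have $X_0=\varnothing$ and $N\in X_M$. Moreover:
\begin{enumerate}
\item two consecutive sets differ by exactly one step $j$, and both contain $W_j$;
\item every set is closed;
\item every set has at most $\width(t)+1$ elements, of which at most $k(t)$ are jumps.
\end{enumerate}
\end{lemma}
\begin{proof}
The first move of $\Pi_i$ adds $i$ to $W_i$. If $i$ is a jump, the other moves are reversed moves of earlier sequences. Their sets lie in $[0,\rho-1]$, so adding $F_i$ does not affect them. The first item follows by induction, the last move of the pebbling being clear.

The same induction shows that every set is either the support $X$ of a nest, or $X\cup\{j\}$ where $j$ is the last element of the nest and is a pop or the stop. The second form arises from $W_\rho=W_{\rho-1}\cup\{\rho-1\}$ and from the last move. The other two items then follow from Lemmas~\ref{lemma_closed} and~\ref{lemma_blocks}.
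\end{proof}

This already gives a bound which holds for all terms, plain or not.

\begin{theorem}\label{theo_jumps}
The history of $t$ has fewer than $2^{k(t)}$ jumps.
\end{theorem}
\begin{proof}
Number the jumps $1,2,\dots$ and restrict the pebbling to them. The view of a jump contains the previous jump. So we obtain a reversible pebbling of a line with $k=k(t)$ pebbles: a vertex other than the first changes only while the preceding vertex is pebbled. Every vertex is pebbled at some moment. It is known that vertex $2^k$ cannot be reached~\cite{li}, and we recall the induction on $k$. The case $k=0$ is trivial.

Suppose that $2^k$ is reached, and let $h=2^{k-1}$. Consider the last earlier moment with no pebble beyond $h$. At this moment $h$ is pebbled, and afterwards there is always a pebble beyond $h$ until $2^k$ is reached. If $[1,h]$ becomes empty in this period, its moves read backwards reach $h$ with $k-1$ pebbles. Otherwise, the moves beyond $h$ advance by $h$ vertices with $k-1$ pebbles. Both cases contradict the induction hypothesis.
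\end{proof}

\section{From space to alternating time}
\label{sec_upper}

\subsection{Motivations}

Two players, Prover and Refuter, will argue about the history without computing it. We need names for steps which have two properties. First, a name must designate at most one step of the true history, whatever Prover says later. Second, a new name must be short to write down. The number of a step has the first property only. We use instead its place in the tree defined by $\parent$. Since the sets of the pebbling are closed, Prover will only need to name children of steps that are already named.

\subsection{Addresses and claims}

The \emph{address} of step $u$ is a binary word $\alpha(u)$. We set $\alpha(0)=\varepsilon$. For $u\geq1$, we set $\alpha(u)=\alpha(\parent(u))1$ if step $u-1$ is a pop, and $\alpha(u)=\alpha(\parent(u))0$ otherwise. Addresses are ordered lexicographically, a proper prefix being smaller than its extensions.

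\begin{lemma}\label{lemma_address}
The map $\alpha$ is strictly increasing. The stack $S_u$ lists the pushes $v$ such that $\alpha(v)0$ is a prefix of $\alpha(u)$, from the longest address to the shortest.
\end{lemma}
\begin{proof}
The proper prefixes of $\alpha(u)$ are the addresses of the iterated parents of $u$. We prove the second statement by induction on $u$, with $v$ ranging over these parents. After a push or a jump, $\alpha(u+1)=\alpha(u)0$, and the list gains $u$ exactly when $u$ is a push. After a pop of $v$, $\alpha(u+1)=\alpha(v)1$, and the list becomes that of $v$, which is $S_v=S_{u+1}$. In the latter case $\alpha(u)$ extends $\alpha(v)0$. So $\alpha(u)<\alpha(u+1)$ in both cases. In particular $\alpha$ is injective, and the restriction on $v$ can be dropped.
\end{proof}

\begin{definition}[Claim tree]
A \emph{claim tree} is a finite prefix-closed set $Q$ of binary words, with a symbol $\sym(x)$ for each $x\in Q$. The claim $x$ is \emph{true} if $x=\alpha(u)$ for some step $u$, and $\sym(x)$ is the symbol at $p_u$. We add a special claim $\infty$, greater than all words, which is true if the run accepts.
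\end{definition}

A claim tree is enough to simulate parts of the history. For $x\in Q$, we set $\nxt(x)=x0$ if $\sym(x)$ is $@$ or an integer. If $\sym(x)$ is $\lambda^\pm$, we set $\nxt(x)=v1$, where $v$ is the longest word such that $v0$ is a prefix of $x$ and $\sym(v)=@$. If there is no such $v$, then $\nxt(x)$ is undefined. In all defined cases $x<\nxt(x)$.

We then define labelled \emph{edges} between elements of $Q$, inductively. Let $x,y\in Q$ with $\nxt(x)=y$.
\begin{itemize}
\item If $\sym(x)=@$, there is an edge $y\xrightarrow{\lf}x$.
\item If $\sym(x)=\lambda^\pm$, there is an edge $y\xrightarrow{\lb}x$.
\item If $\sym(x)$ is the integer $m$, and some path of $m$ edges leads from $x$ to a word $v1$, there is an edge $y\xrightarrow{\la}v$.
\end{itemize}
By induction, the target of an edge is smaller than its source.

\begin{definition}[Justified claim]
A claim $z\in Q$ is \emph{justified} if there is a path of edges from $z$ to $\varepsilon$ whose labels, read backwards, form a position of $t$ with symbol $\sym(z)$. The claim $\infty$ is justified if some $x\in Q$ has symbol $\lambda^+$ and $\nxt(x)$ is undefined.
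\end{definition}

\begin{lemma}\label{lemma_sound}
If $z$ is justified and all the claims of $Q$ smaller than $z$ are true, then $z$ is true.
\end{lemma}
\begin{proof}
Let $x<z$ be in $Q$. Then $x$ and its prefixes are true, say $x=\alpha(u)$. By Lemma~\ref{lemma_address}, $\nxt(x)$ is defined exactly when $u<N$, and then it is $\alpha(u+1)$. This proves the case $z=\infty$.

We show by induction on its derivation that every edge with source at most $z$ goes from some $\alpha(u)$ to $\alpha(\up(u))$, and is labelled by the last letter of $p_u$. The edge comes from a claim $x=\alpha(u-1)$ which is smaller than its source. The first two rules correspond to pushes and pops. In the third rule, step $u-1$ is a jump. By the induction hypothesis, the path of $m$ edges leads to the address of $\up^m(u-1)=\rho(u-1)$. This address is $\alpha(\pi(u-1))1$, so the edge goes to $\alpha(\up(u))$.

Hence a path from $z$ to $\varepsilon$ shows that $z=\alpha(u)$ for some $u$, and its labels read backwards form $p_u$.
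\end{proof}

Conversely, a view contains all that is needed to recompute the position of the token.

\begin{lemma}\label{lemma_complete}
Suppose that all the claims of $Q$ are true. If $Q$ contains the addresses of $W_j\cup\{j\}$, then $\alpha(j)$ is justified. If $Q$ contains $\alpha(N)$ and the run accepts, then $\infty$ is justified.
\end{lemma}
\begin{proof}
The second statement follows from Lemma~\ref{lemma_address}. For the first, we show by induction on $u$ that, if $Q$ contains the addresses of $B_u\cup\{u\}$, then it has the edge from $\alpha(u)$ to $\alpha(\up(u))$, labelled by the last letter of $p_u$. We have $u-1\in B_u$ and $\nxt(\alpha(u-1))=\alpha(u)$. This suffices for a push or a pop. For a jump, Lemma~\ref{lemma_blocks} shows that $F_{u-1}$ contains the steps $u-1,\up(u-1),\dots,\rho(u-1)$ and the blocks of all of them except the last. The induction hypothesis gives the path required by the third rule.

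Finally, $W_j$ is the union of the blocks of the nonzero instants among $j,\up(j),\up^2(j),\dots$, and it contains all these instants except $j$. So we obtain the whole path from $\alpha(j)$ to $\varepsilon$.
\end{proof}

\subsection{The game}

Let $K$ be an integer. The game starts with $Q=\varnothing$ and with the \emph{disputed claim} $z=\infty$. In each round, Prover adds to $Q$ one new word $x$ with a symbol. The word must be $\varepsilon$ or a child of a word of $Q$, and an integer symbol must be at most $K$. Refuter then either keeps $z$ or replaces it by $x$. Prover may stop at any time, and must stop after $K$ rounds. He wins if $z$ is then justified.

\begin{lemma}\label{lemma_refuter}
If the run does not accept, Refuter has a winning strategy.
\end{lemma}
\begin{proof}
Refuter replaces $z$ by $x$ exactly when $x$ is false and $x<z$. Then $z$ is always false, and all smaller claims are true. By Lemma~\ref{lemma_sound}, $z$ is never justified.
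\end{proof}

\begin{lemma}\label{lemma_prover}
If the run accepts and $K\geq\width(t)+1$, Prover has a winning strategy.
\end{lemma}
\begin{proof}
Prover makes only true claims, so we identify claims with steps. His integer symbols are at most $\width(t)$, since they are bounded by the lengths of positions. He maintains an interval $I\subseteq[0,M]$ and a moment $\tau\in I$ such that:
\begin{enumerate}
\item $Q=\bigcap_{\sigma\in I}X_\sigma$;
\item if $z=\infty$ then $\tau=M$, and otherwise $W_z\subseteq X_\tau$.
\end{enumerate}
Initially $I=[0,M]$ and $\tau=M$. If $X_\tau=Q$, he stops, and he wins by Lemma~\ref{lemma_complete}.

Otherwise, for each $v\in X_\tau\setminus Q$, let $I_v$ be the largest subinterval of $I$ which contains $\tau$ and on which $v$ is always present. Then $I_v\neq I$, so $I_v$ has an endpoint $\tau_v$ next to which, inside $I$, a move adds or removes $v$. Prover chooses $v$ such that $I_v$ is maximal for inclusion.

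We claim that the steps present throughout $I_v$ are exactly those of $Q\cup\{v\}$. Suppose that another step $w$ were present. Then $I_w\supseteq I_v$, so $I_w=I_v$ by maximality. The move next to $\tau_v$ would then change both $v$ and $w$, which contradicts Lemma~\ref{lemma_pebbling}.

The sets of the pebbling are closed. So, if $v\neq0$, the parent of $v$ is present throughout $I_v$, and therefore it is already in $Q$. Prover may thus claim $v$, and he replaces $I$ by $I_v$. If Refuter keeps $z$, he keeps $\tau$. If Refuter disputes $v$, he replaces $\tau$ by $\tau_v$, and $W_v\subseteq X_{\tau_v}$ by Lemma~\ref{lemma_pebbling}. Both invariants are preserved.

Each round adds an element to $Q$, and $|Q|\leq|X_\tau|\leq K$. So Prover stops after at most $K$ rounds.
\end{proof}

\subsection{Alternating time bound for plain families}

\begin{theorem}\label{theo_upper}
Let $s$ be constructible, and let $A$ be decided by a plain family with $k(t_w)=O(s(|w|))$. Then $A\in\ATIME(s\log s)$.
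\end{theorem}
\begin{proof}
Let $n=|w|$. By Lemma~\ref{lemma_measures}, we can compute $K=O(s(n))$ such that $K\geq\width(t_w)+1$. Here $n$ is obtained in binary by guessing it and checking the end of the input. The alternating machine plays the game, with existential choices for Prover and universal choices for Refuter. It is correct by Lemmas~\ref{lemma_refuter} and~\ref{lemma_prover}. It remains to bound its time.

Claims are numbered in their order of creation. A round appends to a transcript the number of an earlier claim (the parent), one bit, a symbol, and the choice of Refuter. This takes time $O(\log K)$. At the end, Refuter may point out an invalid record, or two records for the same word, and a scan decides the matter.

We must then decide whether $z$ is justified. Suppose first that $z\neq\infty$. Prover writes a table with at most one row for each $y\in Q$. A row gives an edge with source $y$, and the claim $x$ from which this edge is derived. He also writes a path from $z$ to $\varepsilon$. Refuter selects one of three checks.
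\begin{itemize}
\item \emph{An edge of the path.} It is looked up in the table.
\item \emph{The symbol at the position spelled by the path.} This position has length at most $K$, so the check takes time $O(K+\log n)$ by plainness.
\item \emph{A row of the table.} Prover writes the list of the prefixes of $x$, with their records, from which $\nxt(x)$ is read in one pass. If $\sym(x)$ is an integer $m$, he also writes a path of $m$ edges starting from $x$. Lengths and endpoints are checked directly. Refuter selects one record or one edge in these lists, which is looked up in the transcript or in the table.
\end{itemize}
If every row passes its check, then every row is a derivable edge, by induction on its source. Indeed, the path used for a row starts at $x<y$, and derivable edges decrease. Conversely, if $z$ is justified, Prover can pass all checks, by keeping for each source an edge with a derivation of least height. In a play following Lemma~\ref{lemma_prover} this choice is forced, since each source has at most one edge, and only these plays matter for acceptance. For $z=\infty$, Prover names $x$ and lists its prefixes as above.

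All tables and lists have $O(K)$ entries of $O(\log K)$ bits, and each branch makes a bounded number of scans. The total time is $O(K\log K+\log n)=O(s\log s)$.
\end{proof}

\begin{lemma}\label{lemma_dspace}
A language decided by a plain family is decidable in deterministic space $O(k(t_w)+\log|w|)$ on each input $w$.
\end{lemma}
\begin{proof}
We simulate the run, writing contexts with relative paths. By Lemma~\ref{lemma_measures}, a context takes $O(k(t_w)+1)$ bits. A transition needs only the symbol at the current position $p$. We try the $O(|p|+1)$ possible symbols, each in space $O(|p|+\log|w|)$ by plainness.
\end{proof}

\section{From alternating time to space}
\label{sec_lower}

\subsection{Register machines}

We use alternating machines whose $d$ registers hold trees. The trees are built from a fixed set of constructors $c_1,\dots,c_\gamma$ of arity at most two, including a constant $\mathsf{nil}$. Each of the states $1,\dots,m$ carries one instruction of the following kinds.
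\begin{itemize}
\item \emph{Build}: apply a given unary constructor to a given register, and go to a given state.
\item \emph{Case}: inspect the root of a given register. Depending on this root, replace the register by one of its children (by $\mathsf{nil}$ if it has none), and go to a given state.
\item \emph{And}, \emph{or}: continue from two given states and combine their results.
\item \emph{Accept}, \emph{reject}.
\end{itemize}
Initially, the first register holds a complete binary tree of height $\lceil\log_2(|w|+1)\rceil$, and the others hold $\mathsf{nil}$. The leaf reached by the binary digits of $i$, least significant first, holds the letter of index $i$ of $w$, or a blank.

A language of $\ATIME(s)$ is decided by such a machine with $O(s)$ instructions on every branch. Indeed, a work tape is a pair of registers. To read the input, the machine chooses the letter existentially. It then universally either continues, or checks the letter by walking down the input tree and halts, as in~\cite{ruzzo}.

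\subsection{The program}

We use the Scott encoding of states and trees:
\[
\enc q=\lambda o_1\dots\lambda o_m.\,o_q,\qquad
\enc{c_j(u_1,\dots,u_a)}=\lambda o_1\dots\lambda o_\gamma.\,o_j\,\enc{u_1}\cdots\enc{u_a}.
\]
We write $\enc w$ for the encoding of the input tree. Let $\vec x=x_1\cdots x_d$, and let $\vec x[l:=u]$ be this list with $u$ in place of $x_l$. The instruction of state $q$ is translated by a term $I_q$:
\[
\begin{array}{ll}
\text{build $c_j$ on register $l$, go to $q'$}& e\ \enc{q'}\ \vec x[l:=\lambda o_1\dots\lambda o_\gamma.\,o_j\,x_l]\\[2pt]
\text{case on register $l$}& x_l\,D_1\cdots D_\gamma\\[2pt]
\text{and of $q_0,q_1$}& (e\ \enc{q_0}\ \vec x)\ (e\ \enc{q_1}\ \vec x)\ \False\\[2pt]
\text{or of $q_0,q_1$}& (e\ \enc{q_0}\ \vec x)\ \True\ (e\ \enc{q_1}\ \vec x)\\[2pt]
\text{accept, reject}&\True,\ \False.
\end{array}
\]
Here $D_j=\lambda y_1\dots\lambda y_a.\,e\,\enc{q_j}\,\vec x[l:=u_j]$, where $a$ is the arity of $c_j$, the state $q_j$ is the one prescribed for $c_j$, and $u_j$ is the prescribed child $y_1$ or $y_2$, or $\enc{\mathsf{nil}}$. We set
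\begin{align*}
\Step&=\lambda e.\lambda z.\lambda x_1\dots\lambda x_d.\ z\,I_1\cdots I_m,\\
\Loop&=\lambda v.\lambda g.\ g\,\bigl(v\,v\,(\lambda h.\,g\,(g\,h))\bigr),\\
P&=\lambda x.\ \Loop\ \Loop\ \Step\ \enc{q_{\mathit{init}}}\ x\ \enc{\mathsf{nil}}\cdots\enc{\mathsf{nil}}.
\end{align*}
The term $\Loop\,\Loop\,\Step$ unfolds to $\Step\,(\Step\,(\cdots))$. It does so in stages of doubling length, which will make the amortized cost of a recursive call constant. By induction on the computation tree, $P\enc w$ evaluates to $\True$ if the machine accepts $w$, and to $\False$ otherwise. The family $(P\enc w)_w$ is plain.

\subsection{Tests and lines}

We call \emph{Booleans} the occurrences of $\True$ and $\False$ in the table above. The two pushes made at the start of an \emph{and} or an \emph{or} instruction are \emph{test pushes}. The jump on the variable of a Boolean is a \emph{return}. Inspection of the program shows two facts.
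\begin{itemize}
\item Whenever the history enters a term $I_q$ or a Boolean, only test pushes are pending.
\item The two test pushes of an instruction are popped by the same Boolean, and Booleans pop nothing else.
\end{itemize}
Thus a jump $i$ is a return exactly when $\pi(i)$ is a test push. No return happens while any other push is pending. For a return $i$, the set $F_i$ has at most two steps, and each of them directly follows the pop of a test push.

The \emph{test} of a return $i$ is the interval of steps $[\pi(i)+1,i]$. It contains the evaluation of the first child of the instruction. By the stack discipline, two tests are nested or disjoint.

\begin{definition}[Line]
The \emph{line} $H_u$ of an instant $u$ is the set of steps $j<u$ which belong to no test ending before $u$. We let $H_u^+$ be the union of $H_u$ and of the sets $F_i$, for the returns $i<u$ such that $\pi(i)\in H_u$.
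\end{definition}

We have $|H_u^+|\leq3|H_u|$. Since tests are intervals, we also have
\begin{equation}\label{eq_line}
j\in H_u\quad\Longrightarrow\quad H_j\subseteq H_u\ \text{ and }\ H_j^+\subseteq H_u^+.
\end{equation}

\begin{lemma}\label{lemma_line}
If every branch of the register machine has at most $s\geq1$ instructions, then $|H_u|=O(s)$.
\end{lemma}
\begin{proof}
Closures are never modified. So, apart from at most two pops by the current Boolean, $H_u$ consists of the steps which call and execute the instructions of one branch. There are boundedly many steps between two consecutive jumps, and $O(s)$ maximal tests are omitted from $H_u$. It therefore suffices to count the jumps of $H_u$.

Each instruction makes a bounded number of jumps on $e$, $z$ and the variables $o_j$.

Consider the variables of $\Loop$. Let $g_0$ be the closure of $\Step$, and $g_{j+1}$ the closure of $\lambda h.g(g\,h)$ in which $g$ is bound to $g_j$. When $g_j$ is applied to a closure, it calls $\Step$ exactly $2^j$ times along the branch before this closure is entered. This takes $a_j$ jumps on $g$ and $h$, where $a_0=0$ and $a_{j+1}=2a_j+3$, so $a_j<3\cdot2^j$. Stage $j$ of $\Loop$ makes $j$ jumps on $v$ and one on $g$, and then applies $g_j$. It starts only after $2^j-1$ calls of $\Step$. The total for $s$ calls is $O(s)$.

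The remaining jumps are on $x$, the $x_l$ and the $y_j$. The closure held by a register is a sequence of \emph{renamings} (closures whose term is a variable) and of constructors created by build instructions, ending with a closed term. Each instruction adds a bounded number of renamings to these $d$ sequences. A case instruction makes one jump on $x_l$, and then one jump for each initial renaming of this register. These renamings are then no longer part of any register on this branch. So there are $O(s)$ such jumps.
\end{proof}

The next lemma says that the token never needs to reopen a finished test, except during the return which ends it.

\begin{lemma}\label{lemma_sealed}
For every instant $u$ we have $W_u\subseteq H_u^+$. If $i$ is a jump which is not a return, then $[\pi(i),\rho(i)-1]\subseteq H_i$.
\end{lemma}
\begin{proof}
We use induction. The first statement is preserved by pushes and pops. Let $i$ be a jump, and assume the first statement up to the instant $i$.

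Suppose that $i$ is not a return. We have $\rho\in F_i\subseteq H_i^+\cup\{i\}$. Step $\rho-1$ does not pop a test push, so $\rho$ is not in the set $F$ of a return. Hence $\rho\in H_i\cup\{i\}$. None of the steps $\pi,\dots,\rho-1$ is a return. So a test containing one of them also contains $\rho$, and cannot end before $i$. This proves the second statement. In particular $\pi\in H_i$, and~\eqref{eq_line} gives
\[W_{i+1}=W_\pi\cup\{\pi\}\cup F_i\subseteq H_i^+\cup\{i\}\subseteq H_{i+1}^+.\]

Suppose that $i$ is a return. A test containing the push $\pi$ also contains $\pi+1$, so it properly contains the test of $i$ and ends after $i$. Hence $\pi\in H_{i+1}$. Then $F_i\subseteq H_{i+1}^+$ by definition, and $W_\pi\subseteq H_\pi^+\subseteq H_{i+1}^+$ by~\eqref{eq_line}.
\end{proof}

\subsection{Space bound for the program}

\begin{theorem}\label{theo_lower}
If $s$ is constructible and $A\in\ATIME(s)$, there is a closed term $P$ such that $(P\enc w)_w$ decides $A$ and $\size(P\enc w)=O(s(|w|))$.
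\end{theorem}
\begin{proof}
We take the program above. By Lemmas~\ref{lemma_blocks} and~\ref{lemma_measures}, it suffices to bound the support $X$ of a nest $(i_0,\dots,i_d)$. Let $a$ be the least index such that $a=d$ or $i_a$ is not a return, and let $u=i_a$.

If $a<d$, Lemma~\ref{lemma_sealed} gives $i_{a+1}\in H_u$. Moreover $i_{a+1}$ is not a return, since the push $\pi(u)$ is pending at $i_{a+1}$. Repeating the argument and using~\eqref{eq_line}, all of $i_{a+1},\dots,i_d$ are in $H_u$. So, in all cases,
\[F_{i_a}\cup\dots\cup F_{i_{d-1}}\cup W_{i_d}\ \subseteq\ H_u^+\cup\{u\}.\]

The remaining sets $F_{i_0},\dots,F_{i_{a-1}}$ have at most two elements each. The tests of $i_0,\dots,i_{a-1}$ are nested, and their pushes $\pi(i_0),\dots,\pi(i_{a-1})$ are distinct and pending at $u$. Therefore $a\leq|S_u|\leq|W_u|\leq|H_u^+|$. Altogether $|X|\leq3|H_u^+|+1\leq9|H_u|+1$, which is $O(s(|w|))$ by Lemma~\ref{lemma_line}.
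\end{proof}

In $P\enc w$, every variable is at bounded distance from its binder. So each logged position of this simulation really takes $O(1)$ bits when it is stored as a relative path.

\section{Applications}
\label{sec_applications}

Theorems~\ref{theo_upper} and~\ref{theo_lower} and Lemma~\ref{lemma_dspace} give our main result.

\begin{theorem}\label{theo_main}
For every constructible $s$,
\[\ATIME(s)\ \subseteq\ \IAM(s)\ \subseteq\ \ATIME(s\log s)\cap\DSPACE(s).\]
\end{theorem}

\subsection{Polynomial invariance}

The dependence on running time found in~\cite{adv21} can be avoided by changing the program.

\begin{coro}
For every constructible $s$, we have $\IAM(s)\subseteq\DSPACE(s)\subseteq\NSPACE(s)\subseteq\IAM(s^2)$. In particular, the IAM decides exactly $\mathrm{PSPACE}$ with tokens of polynomial size.
\end{coro}
\begin{proof}
Combine Theorem~\ref{theo_main} with $\NSPACE(s)\subseteq\ATIME(s^2)$.
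\end{proof}

Charging $\lceil\log_2|t|\rceil$ bits for each pointer multiplies this cost by $O(\log n)$, which is $O(s)$. So the overhead is polynomial under both conventions.

\subsection{Linear invariance with pointers counted in bits}

Under this convention, the conjecture asks that every language of $\DSPACE(s)$ be decided with $\bits(t_w)=O(s)$.

\begin{coro}
Let $s$ be constructible with $\log n=o(s(n))$. There is a language in $\DSPACE(s)$ which is decided by no plain family satisfying $|t_w|\geq|w|$ and $\bits(t_w)=O(s(|w|))$.
\end{coro}
\begin{proof}
Such a family has $k(t_w)=O(s(n)/\log n)$. By Lemma~\ref{lemma_dspace}, its language is decided in space $O(s(n)/\log n+\log n)$, which is $o(s(n))$. The space hierarchy theorem~\cite{shl} gives a language in $\DSPACE(s)$ which cannot be decided in space $o(s(n))$.
\end{proof}

At the logarithmic level, Theorem~\ref{theo_jumps} applies even to families which are not plain. If $|t_w|\geq|w|$ and $\bits(t_w)=O(\log|w|)$, then the evaluation of $t_w$ performs a \emph{bounded} number of jumps. A fixed program applied to a Church or Scott encoding then sees a bounded number of letters, so it cannot even compute their parity.

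\subsection{Linear invariance with unit cost pointers}

The previous subsection relies on the cost of pointers. Making them cheap turns the conjecture into a question on Turing machines alone.

\begin{coro}\label{coro_exponent}
Let $s$ and $s'$ be constructible. Then
\[
\DSPACE(s)\subseteq\ATIME(s')\ \Longrightarrow\ \DSPACE(s)\subseteq\IAM(s')\ \Longrightarrow\ \DSPACE(s)\subseteq\ATIME(s'\log s').
\]
Hence, for every real $\theta\geq1$, the following statements are equivalent:
\begin{enumerate}
\item $\DSPACE(s)\subseteq\IAM(s^{\theta'})$ for every rational $\theta'>\theta$;
\item $\DSPACE(s)\subseteq\ATIME(s^{\theta'})$ for every rational $\theta'>\theta$.
\end{enumerate}
\end{coro}
\begin{proof}
The two implications are the inclusions of Theorem~\ref{theo_main}. The equivalence follows, because $s^{\theta''}\log s=O(s^{\theta'})$ whenever $\theta''<\theta'$.
\end{proof}

The conjecture asks for the exponent $1$. The best exponent that we know for the second statement is still the $2$ of~\cite{cks}. We give two instances of the corollary.
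\begin{itemize}
\item If logarithmic tokens decide every logspace language, then $\DSPACE(\log n)\subseteq\ATIME(\log n\log\log n)$. Unfolding the alternations gives formulae of size $n^{O(\log\log n)}$ for all these languages. Conversely, if $\DSPACE(\log n)=\ATIME(\log n)$, then logarithmic tokens suffice.
\item Williams proved that $\DTIME(T)\subseteq\DSPACE(\sqrt{T\log T})$ for multitape machines and $T(n)\geq n$~\cite{williams}. So the conjecture would give $\DTIME(T)\subseteq\ATIME(\sqrt T\log^{3/2}T)$ for every polynomial $T\geq n$. This should be compared with the bound $\ATIME(T/\log T)$ of~\cite{dt}.
\end{itemize}

\subsection{What remains open}

The factor $\log s$ in Theorem~\ref{theo_upper} is the cost of naming the parent of each claim. We do not know whether it can be removed, which would give $\IAM(s)=\ATIME(s)$. For families whose arities grow with the input, the proof of Theorem~\ref{theo_upper} still applies with $\width$ in place of $k$. In terms of the number of pointers alone, we only have Theorem~\ref{theo_jumps} for such families.

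\appendix
\section{Notations}
\begin{itemize}
\item $k$, $\size$, $\bits$, $\width$: the number of logged positions, the unit cost, the bit cost and the written length of a context (Section~\ref{sec_iam}).
\item $p_i$, $S_i$, $\Lambda_i$: the position, the stack and the log at instant $i$ (Section~\ref{sec_paths}).
\item $\up(i)$: the instant whose position is extended by $p_i$ (Section~\ref{sec_paths}).
\item $\pi(i)$, $\rho(i)$: for a jump $i$, the push of its argument and the instant following the pop of this argument (Section~\ref{sec_paths}).
\item $W_i$, $F_i$, $B_i$: the view, the steps recorded in $\ell_i$, and the block (Section~\ref{sec_paths}).
\item $\parent(i)$, $\alpha(i)$: the parent and the address of a step (Sections~\ref{sec_paths} and~\ref{sec_upper}).
\item $H_u$, $H_u^+$: the line of an instant, without and with its returns (Section~\ref{sec_lower}).
\end{itemize}

\end{document}
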